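\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\E}{\mathcal E}
\newcommand{\Lin}{L^{\rm in}}
\newcommand{\Lout}{L^{\rm out}}
\newcommand{\Ain}{\Lambda^{\rm in}}
\newcommand{\Aout}{\Lambda^{\rm out}}
\renewcommand{\labelenumi}{$(\roman{enumi})$}

\title{Two circles and a wedge:\\ a piecewise isometry near rotation number $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lowenstein and Vivaldi on a family of piecewise rotations of the square whose rotation number tends to $1/4$. The return map is a product of two involutions. We show that both come from one construction, in which the tangents to a circle cut a wedge into kites, and that the two circles involved share the same wedge. The stable islands are then the largest disks in the wedge centred at the crossings of two pencils of lines. This yields an exact formula for their radii, and the limit of their total area with an error linear in the parameter. No computer assistance is needed.
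\end{abstract}

\section{Introduction}

The subject of this paper is the map of the square $\Omega=[0,1)^2$ given by
\begin{equation}\label{eq:map}
F(x,y)=(\lambda x-y+\iota(x,y),\,x),\qquad
\iota(x,y)=-\lfloor\lambda x-y\rfloor,\qquad \lambda=2\cos(2\pi\rho),
\end{equation}
for small positive $\lambda$. It is an area-preserving bijection, and $F^{-1}=GFG$, where $G(x,y)=(y,x)$. In a suitable metric each branch of $F$ is a rotation by $2\pi\rho$. A large invariant disk, the main island, surrounds the central fixed point. We are concerned with the four corners that it leaves uncovered.

Maps of this kind arise in the theory of digital filters \cite{CL}. For some rational values of $\rho$ they are understood through self-similarity \cite{AKT,KLV}. Much less is known for irrational $\rho$, where Ashwin \cite{A} conjectured that the islands leave out a set of positive area. For a related map of two half-planes, Cheung, Goetz and Quas \cite{CGQ} found the exact density of a family of islands. Lowenstein and Vivaldi \cite{LV} analysed (\ref{eq:map}) as $\lambda\to0^+$ and obtained two theorems, both of which we reprove. An \emph{atom} of an induced map is a set of points with a common itinerary, taken up to its boundary.

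\begin{thmA}
Let $\lambda>0$ be small enough. There is a domain $\Lambda$ of area $O(\lambda)$ whose images cover the complement of the main island, except for an area $O(\lambda^2)$. The first-return map $L$ of $F$ to $\Lambda$ is a product of two involutions. Each of them maps every one of its regular atoms onto itself, and its other atoms have total area $O(\lambda^3)$.
\end{thmA}

The regular atoms are listed in theorems \ref{thm:in} and \ref{thm:out}, and the covering statement is theorem \ref{thm:cover}. As in \cite{LV}, the second result concerns the \emph{regular} fixed points of $L$, those lying in a regular atom of each involution.

\begin{thmB}
The regular fixed points of $L$ belong to stable $G$-symmetric cycles of $F$, and their number tends to infinity as $\lambda\to0^+$. The islands of these cycles have total area $A+O(\lambda)$, where
\begin{equation}\label{eq:A}
A=\frac\pi4\sum_{m\ge1}\int_0^{\pi/4}\Bigl(\frac\pi4-\eta\Bigr)h_m(\tan\eta)^2\,d\eta>0,
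\qquad h_m(\tau)=\bigl(2\tau-|1-(2m-1)\tau|\bigr)_+ .
\end{equation}
\end{thmB}

Here $\xi_+=\max(\xi,0)$. Theorem B follows from theorem \ref{thm:fixed}, lemma \ref{lem:radius} and theorem \ref{thm:area}. Splitting the $m$th integral at $\cot\eta=2m-1$ gives the series of \cite{LV}, evaluated there as $0.0783\ldots$. The error obtained in \cite{LV} is $O(\lambda^{1/4})$.

The proof in \cite{LV} follows the images of the discontinuity line, computes the vertices of the atoms, and bounds their expansions by computer algebra and interval arithmetic. We keep its framework: the domain $\Lambda$, the two involutions, the sectors of the fixed point and of the 2-cycle, the location of fixed points on symmetry lines, the passage from a truncated sum to an integral, and the idea of proving the covering by counting area. We assume none of its results.

The simplification comes from placing the circle of the 2-cycle just outside the square, where it shares two tangents with the main island. Both involutions then consist of reflections in lines through the two centres. One elementary lemma gives their atoms and also the areas swept out by those atoms, so the vertices of the atoms are never expanded. The lemma labels a point by its two tangents to a circle, a device familiar from the Poncelet grid \cite{LT,IT}. The use of involutions to find symmetric cycles is also classical; see \cite{LR}.

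Section \ref{sec:prelim} fixes notation. The return map is described in section \ref{sec:return}, theorem B is proved in section \ref{sec:fixed}, and the proof of theorem A is finished in section \ref{sec:cover}. In section \ref{sec:ext} we show that the limit $A$ is unchanged if all fixed points of $L$ are counted.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda>0$ is sufficiently small and all implied constants are absolute. Put
\[
\lambda=2\cos\alpha,\qquad \theta=\frac\pi2-\alpha,\qquad \delta=2\theta=\lambda+O(\lambda^3),
\qquad\text{so that}\qquad 2\alpha=\pi-\delta .
\]
Lengths, angles, disks and areas refer to the Euclidean norm
\begin{equation}\label{eq:norm}
\|(x,y)\|^2=(x^2-\lambda xy+y^2)/\sin^2\alpha .
\end{equation}
In this metric the functions $x$ and $y$ have unit gradients, which make an angle $\alpha$. The map $G$ and the branches $F_i(x,y)=(\lambda x-y+i,x)$ are isometries of the plane. The area $|\cdot|$ is Lebesgue measure multiplied by $1/\sin\alpha=1+O(\lambda^2)$, a factor that affects neither theorem.

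An orbit of $F$ is a sequence of points $(\xi_t,\xi_{t-1})$ such that
\begin{equation}\label{eq:orbit}
\xi_{t+1}=\lambda\xi_t-\xi_{t-1}+\iota_t,\qquad \iota_t\in\mathbb Z,\qquad 0\le\xi_t<1,
\end{equation}
and $(\iota_t)$ is its \textbf{code}. Suppose that a cycle lies at distance $d=\min_t\min(\xi_t,1-\xi_t)>0$ from $\partial\Omega$. The open disks of radius $d$ about its points follow its code and are permuted by $F$, so the cycle is stable. Larger disks would not stay in $\Omega$. These disks are the \textbf{islands} of the cycle (the stability ellipses of \cite{LV}).

We shall use the constants
\[
c=\frac1{2-\lambda},\qquad r=1-c,\qquad a=\frac2{4-\lambda^2},\qquad b=\frac\lambda{4-\lambda^2}.
\]
The point $O=(c,c)$ is fixed, and the \textbf{main island} $\E$ is the disk of radius $r$ about it. The points $(a,b)$ and $(b,a)$ form a 2-cycle. Note that $a,c>\frac12$, and that up to $O(\lambda^2)$ we have $r=\frac12-\frac\lambda4$, $a=\frac12$ and $b=\frac\lambda4$.

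\section{Return map}\label{sec:return}

The lines $x=1$ and $y=1$ are tangent to $\E$. Let $\Sigma$ be the open region between them and $\E$, at the corner $(1,1)$. It is $G$-invariant, and $\frac12<x,y<1$ on it. Define
\[
\Lambda=\Sigma\setminus F^4(\Sigma),\qquad\text{so that}\qquad G(\Lambda)=\Sigma\setminus F^{-4}(\Sigma),
\]
and let $L$ be the first-return map of $F$ to $\Lambda$. It is defined almost everywhere, by Poincar\'e recurrence.

\subsection{Preliminary lemmas}

Take any circle, of radius $\varrho$, and polar coordinates $(s,\varphi)$ about its centre. The function
\[
\ell_\beta=s\cos(\varphi-\beta)-\varrho
\]
is the signed distance from the tangent at angle $\beta$. The two tangents through an exterior point touch the circle at the angles
\[
p=\varphi-\arccos(\varrho/s),\qquad q=\varphi+\arccos(\varrho/s).
\]
We use $(p,q)$ as coordinates, with $0<q-p<\pi$ always understood. Modulo $2\pi$, we have $\ell_\beta>0$ for $\beta\in(p,q)$ and $\ell_\beta<0$ for $\beta\notin[p,q]$. The rotation $T$ by $2\delta$, and the reflection $R_\phi$ in the line through the centre at angle $\phi$, act by
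\[
T(p,q)=(p+2\delta,q+2\delta),\qquad R_\phi(p,q)=(2\phi-q,2\phi-p).
\]
For $\delta\le\phi,\omega<\pi/2$, define the \textbf{wedge}, the \textbf{kite} and the \textbf{sector}
\begin{align}
W&=\{\ell_{-\delta}<0<\ell_\delta\}=\{-\delta<p<\delta<q\},\nonumber\\
K_\phi&=W\cap R_\phi(W)=\{|p|<\delta,\ |q-2\phi|<\delta\},\label{eq:kite}\\
S_\omega&=\{-\delta<p<q<2\omega-\delta\}.\nonumber
\end{align}
The wedge has opening $2\delta$. Its apex is at $(s,\varphi)=(\varrho/\cos\delta,0)$ and its bisector has direction $\pi/2$. The kite is $R_\phi$-invariant. The sector is the region between the circle and two tangents, so
\begin{equation}\label{eq:sector}
|S_\omega|=\varrho^2(\tan\omega-\omega).
\end{equation}

\begin{lemma}\label{lem:kites}
Let $2\delta\le\omega<\pi/2$, and let $k$ run over the positive integers with $\omega-k\delta\ge\delta$.
\begin{enumerate}
\item The kites $K_{\omega-k\delta}$ are disjoint subsets of $S_\omega\cap\{p\le\delta\}$, and fill it except for an area $O(\varrho^2\delta^3)$.
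\item $\sum_k k\,|K_{\omega-k\delta}|=|S_\omega|+O(\varrho^2\delta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $(p,q)$-plane $S_\omega$ is a right triangle. Rule it into squares of side $2\delta$, starting from the right angle, and ignore the grid lines. The complete squares of the first column are the kites $K_{\omega-k\delta}$. The rest of that column has $q<3\delta$, so it lies in $S_{2\delta}$, and (\ref{eq:sector}) gives $(i)$.

The complete squares of the whole grid are the sets $T^j(K_{\omega-k\delta})$ with $0\le j<k$. On the incomplete squares $q-p<4\delta$, that is, $\varrho<s<\varrho/\cos2\delta$. This annulus has area $O(\varrho^2\delta^2)$, which gives $(ii)$.
\end{proof}

From now on, unprimed symbols refer to the circle $\partial\E$. Define affine functions $x_t$ of $z=(x,y)$ by $F_1^t(z)=(x_t,x_{t-1})$, for $t\in\mathbb Z$. Choose the angle $\varphi$ so that the gradients of $y$ and $x$ have directions $-\delta$ and $\alpha-\delta$. Then
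\begin{equation}\label{eq:xt}
x_t=c+s\cos\bigl(\varphi+\delta-(t+1)\alpha\bigr)=1+\ell_{(t+1)\alpha-\delta},
\end{equation}
because both sides agree for $t=-1,0$ and satisfy the same recursion. Hence $F_1$ decreases $\varphi$ by $\alpha$, and
\[
F_1^4=T,\qquad G=R_{\alpha/2-\delta},\qquad \Sigma=S_{\alpha/2}.
\]

\begin{lemma}\label{lem:sigma}
Let $z\in\Sigma$. Then $F^t(z)=F_1^t(z)\notin\Sigma$ for $t=1,2,3$. If one of the points $F^4(z)$, $T(z)$ lies in $\Sigma$, they are equal. In particular, $\Lambda=\Sigma\setminus T(\Sigma)=\Sigma\cap\{p\le\delta\}$.
\end{lemma}

\begin{proof}
We have $[p,q]\subset(-\delta,\alpha-\delta)$ and $4\alpha<2\pi$. So (\ref{eq:xt}) gives $x_t<1$ for $-1\le t\le3$, and the rotations by $\alpha$, $2\alpha$, $3\alpha$ move $\Sigma$ off itself. The recursion $x_{t+1}=\lambda x_t+(1-x_{t-1})$ shows that $x_1,\dots,x_4>0$ and $x_4<1+\lambda$. Thus $F^t(z)=F_1^t(z)$ for $t=1,2,3$, and also for $t=4$ if $x_4<1$. If $x_4\ge1$, neither $T(z)=(x_4,x_3)$ nor $F^4(z)=(x_4-1,x_3)$ is in $\Sigma$.
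\end{proof}

Call a maximal sequence $z,F^4(z),F^8(z),\dots$ in $\Sigma$ a \textbf{run}. By lemma \ref{lem:sigma}, runs are finite, and the runs of an orbit do not overlap in time. Their first points form $\Lambda$ and their last points form $G(\Lambda)$. Let $\bar L^{\rm in}$ send the first point of a run to the last, and let $\bar L^{\rm out}$ send the last point to the first point of the next run. Then
\[
L=\Lout\Lin,\qquad\text{where}\qquad \Lin=G\bar L^{\rm in},\quad \Lout=\bar L^{\rm out}G .
\]

\begin{lemma}\label{lem:inv}
Both $\Lin$ and $\Lout$ are area-preserving involutions of $\Lambda$.
\end{lemma}

\begin{proof}
The map $G$ preserves $\Sigma$ and reverses orbits, so it takes runs to reversed runs. Hence if either transit map sends $z$ to $z'$, it sends $G(z')$ to $G(z)$. This is the involution property. Area is preserved because the maps are injective and piecewise isometric.
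\end{proof}

\subsection{Structure of $\Lin$}

Put $N=\lfloor\alpha/(2\delta)\rfloor$. For $1\le n<N$ define
\[
\eta_n=\frac\alpha2-n\delta,\qquad I_n=R_{\eta_n},\qquad \Ain_n=K_{\eta_n}=W\cap I_n(W).
\]
These sets are the \textbf{regular atoms} of $\Lin$.

\begin{theorem}\label{thm:in}
The kite $\Ain_n$ is the atom of $\Lin$ with code $1^{4(n-1)}$. On it $\Lin=I_n$, so it is invariant. These atoms fill $\Lambda$ except for an area $O(\lambda^3)$.
\end{theorem}

\begin{proof}
By lemma \ref{lem:sigma}, the run starting at $(p,q)\in\Lambda$ has $n$ points exactly when
\[
q+2(n-1)\delta<\alpha-\delta\le q+2n\delta .
\]
Up to its boundary, this set is $K_{\eta_n}$. On it $\Lin=GT^{n-1}=R_{\eta_n}$. The last claim is lemma \ref{lem:kites}$(i)$.
\end{proof}

All these kites lie in the triangle
\[
\Delta=W\cap\{x<1\}=W\cap\{q<\alpha-\delta\}\subset\Lambda .
\]
By (\ref{eq:xt}), the side $x=1$ is at distance $\frac12+O(\lambda)$ from the apex of $W$, and its normal makes an angle $O(\lambda)$ with the bisector. Therefore $y=1+O(\lambda)$ on $\Delta$, and
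\begin{equation}\label{eq:Lambda}
|\Lambda|=|\Delta|+O(\lambda^3)=\lambda/4+O(\lambda^2).
\end{equation}

\subsection{The sector of the 2-cycle}

After leaving $\Sigma$, an orbit follows the alternating code of the 2-cycle for a while. To describe this, define affine functions $w_t$ of $z=(x,y)$ by
\begin{equation}\label{eq:wdef}
w_{-1}=x-\lambda,\qquad w_0=y-1,\qquad
w_{t+1}=\lambda w_t-w_{t-1}+\begin{cases}1&t\text{ even},\\0&t\text{ odd}.\end{cases}
\end{equation}
Comparison with $x_{t-1}=\lambda x_t-x_{t+1}+1$ gives, in turn,
\begin{equation}\label{eq:wx}
w_0=x_{-1}-1,\quad w_1=x_{-2},\quad w_2=x_{-3},\quad w_3=x_{-4},\quad w_4=x_{-5}-1 .
\end{equation}
At the point $O'=(a+\lambda,1+b)$, the value of $w_t$ is $a$ for odd $t$ and $b$ for even $t$.

Primed symbols will refer to the circle of radius $b$ about $O'$. We measure angles about $O'$ in the opposite sense, giving the direction $\varphi$ the angle $\varphi'=\pi-\varphi$. Since $w_t$ has the same linear part as $x_{-1-t}$, equation (\ref{eq:xt}) yields
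\begin{equation}\label{eq:wt}
w_t=w_t(O')-s'\cos(\varphi'-\delta-t\alpha).
\end{equation}
In particular, $w_{4j}=-\ell'_{\delta-2j\delta}$ and $w_{4j+2}=-\ell'_{\pi-2j\delta}$. So the first and last equations of (\ref{eq:wx}) read
\begin{equation}\label{eq:uv}
u:=-w_0=-\ell_{-\delta}=\ell'_{\delta},\qquad v:=w_4=\ell_\delta=-\ell'_{-\delta}.
\end{equation}
Thus \emph{the two circles have the same wedge}: $W'=W=\{u>0,\ v>0\}$. See figure \ref{fig:wedge}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!15] (0,0)--(5.5,1.169)--(5.5,-1.169)--cycle;
\draw (-2,-0.425)--(5.5,1.169) node[right]{$u=0$};
\draw (-2,0.425)--(5.5,-1.169) node[right]{$v=0$};
\draw (3,-3.067) arc (0:130:3);
\draw (0,1.227) circle (1.2);
\filldraw[fill=gray!45] (2.2,0.1) circle (0.36);
\draw[dashed] (0,-3.067)--(2.86,1.05);
\draw[dashed] (0,1.227)--(4.62,-1.14);
\draw[dotted] (0,-3.067)--(0,1.227);
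\fill (0,-3.067) circle (1.3pt) node[left]{$O$};
\fill (0,1.227) circle (1.3pt) node[above]{$O'$};
\fill (2.2,0.1) circle (1.3pt);
\node at (2.85,0.15){$Z$};
\node at (4.7,0.1){$W$};
\node at (0.3,-2.1){$\eta_n$};
\node at (0.33,0.72){$\phi_m$};
\node at (-1.1,-1.5){$\E$};
\end{tikzpicture}
\caption{\label{fig:wedge}\small The common wedge of the two circles (not to scale). The involutions act by reflections in lines through $O$ and $O'$. The shaded disk is preserved by both.}
\end{figure}

Put $M=\lfloor\alpha/\delta\rfloor$. For $1\le m\le M$ define
\[
\phi_m=\alpha-(m-1)\delta=\frac\pi2-(2m-1)\theta,\qquad J_m=R'_{\phi_m},\qquad
B_m=K'_{\phi_m}=W\cap J_m(W).
\]
Lemma \ref{lem:kites} applies to the kites $B_2,\dots,B_M$ and the sector $\Sigma'=S'_\alpha$, with $k=m-1$. On $B_m$ we have $q'-p'<2(\phi_m+\delta)$, whence
\begin{equation}\label{eq:size}
s'<b/\sin\bigl((2m-3)\theta\bigr)=O(1/m)\qquad\text{on }B_m,\quad m\ge2 .
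\end{equation}

\begin{lemma}\label{lem:w}
For all $t$ we have $w_t\circ J_m=w_{4m+2-t}$. Moreover:
\begin{enumerate}
\item on $B_m$, the functions $w_2,w_4,\dots,w_{4m}$ are positive;
\item on $\Delta$, we have $0<w_t<1$ for odd $t$, and $w_t<\frac12$ for even $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity follows from (\ref{eq:wt}), since $2\phi_m\equiv2\delta+(4m+2)\alpha \pmod{2\pi}$.

On $B_m$ we have $q'<\pi-2(m-1)\delta$, so $w_{4j+2}=-\ell'_{\pi-2j\delta}>0$ for $0\le j<m$. As $B_m$ is $J_m$-invariant, also $w_{4m-4j}>0$. This proves $(i)$.

On $\Delta$ we have $|x-a-\lambda|<\frac12-\lambda$ and $y-1-b=O(\lambda)$. So (\ref{eq:norm}) gives $s'\le\frac12-\lambda+O(\lambda^2)$. By (\ref{eq:wt}), the odd terms are within $s'$ of $a=\frac12+O(\lambda^2)$, and the even terms are within $s'$ of $b=\frac\lambda4+O(\lambda^2)$. This proves $(ii)$.
\end{proof}

\subsection{Structure of $\Lout$}

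The \textbf{regular atoms} of $\Lout$ are the convex polygons
\[
\Aout_m=\Delta\cap J_m(\Delta)=B_m\cap\{x<1\}\cap\{x\circ J_m<1\},\qquad 1\le m\le M .
\]

\begin{theorem}\label{thm:out}
The polygon $\Aout_m$ is the atom of $\Lout$ with code $1^3(01)^{2m-1}1^2$, of length $4m+3$. On it $\Lout=J_m$, so it is invariant. These atoms fill $\Lambda$ except for an area $O(\lambda^3)$. Furthermore, $\Aout_m=B_m$ for $m\ge3$, and $|B_2\setminus\Aout_2|=O(\lambda^2)$.
\end{theorem}

\begin{proof}
Let $z=(x,y)\in\Aout_m$. By (\ref{eq:wdef}), the sequence
\begin{equation}\label{eq:transit}
x,\quad y,\quad w_1,\ w_2,\ \dots,\ w_{4m+1},\quad w_{4m+2}+1,\quad w_{4m+3}+\lambda
\end{equation}
satisfies the recursion in (\ref{eq:orbit}) with the stated code. By lemma \ref{lem:w}, its last two terms are the coordinates $y$ and $x$ of $J_m(z)\in\Delta$, and the other terms lie in $(0,1)$ too. It therefore describes the true orbit of $G(z)$, and $F^{4m+3}G(z)=J_m(z)$.

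This is the first return to $\Sigma$. Indeed, for $2\le t\le4m+1$ the point $F^tG(z)=(w_t,w_{t-1})$ has a coordinate below $\frac12$, and the times $t=1$ and $t=4m+2$ are excluded because $F(\Sigma)\cap\Sigma=\emptyset$. So $\Lout(z)=J_m(z)$.

Conversely, if $z\in\Lambda$ has this transit code, the orbit of $G(z)$ is (\ref{eq:transit}). Then $J_m(z)\in\Lambda$, $v(z)=w_4\ge0$ and $v(J_mz)=w_{4m-2}\ge0$. So $z\in\Aout_m$ unless one of these two numbers vanishes.

It remains to estimate areas. On $\Delta$ we have $w_2=\lambda w_1+u>0$, that is, $q'<\pi$. The part of $\Delta$ with $q'>\pi-2\delta$ thus lies in $B_1$, and the part with $q'<\pi-2\delta$ lies in $\Sigma'\cap\{p'\le\delta\}$. By lemma \ref{lem:kites}$(i)$ and (\ref{eq:Lambda}), the sets $B_m\cap\Delta$ fill $\Lambda$ except for an area $O(\lambda^3)$.

For $m\ge3$, (\ref{eq:size}) gives $x\le a+\lambda+s'\le\frac23+O(\lambda)$ on $B_m$, so $\Aout_m=B_m$. For $m=2$ it gives $x\le1+O(\lambda)$, so $|B_2\setminus\Delta|=O(\lambda^2)$.

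Finally, let $m=1$ or $2$. The axis of $J_m$ passes within $O(\lambda)$ of the apex of $W$, and makes angles $O(\lambda)$ with the bisector of $W$ and with the gradient of $x$. So $J_m$ moves each point of $\Delta$ by $O(\lambda)$, and changes its $x$-coordinate by $O(\lambda^2)$. Hence $(B_m\cap\Delta)\setminus\Aout_m$ lies within $O(\lambda^2)$ of the short side of $\Delta$, and has area $O(\lambda^3)$.
\end{proof}

\section{Regular atoms and fixed points of $L$}\label{sec:fixed}

\subsection{Structural theorem}

Let $1\le m\le M$ and $1\le n<N$. Following \cite{LV}, we call the non-empty sets $\Lambda_{m,n}=\Aout_m\cap\Ain_n$ the \textbf{regular atoms} of $L$. The axes of $I_n$ and $J_m$ have directions $\eta_n\in(0,\frac\pi4)$ and $\pi-\phi_m\in(\frac\pi2,\pi)$, so they meet at a single point $Z(m,n)$. Define
\begin{equation}\label{eq:d}
d_{m,n}=\frac{\bigl((r+b)\tan\delta-|b\cot\eta_n-r\cot\phi_m|\bigr)_+}{\cot\eta_n+\cot\phi_m}.
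\end{equation}

\begin{theorem}\label{thm:fixed}
The map $L$ has a fixed point in $\Lambda_{m,n}$ if and only if $d_{m,n}>0$, and this point is then $Z(m,n)$. It belongs to a stable $G$-symmetric cycle of $F$, with minimal period $t(m,n)=4(m+n)-1$ and code $1^{4n-1}(01)^{2m-1}1^2$. Its island has radius $d_{m,n}$ and lies in $\Lambda_{m,n}$.
\end{theorem}

\begin{proof}
Write $Z=Z(m,n)$. Adding and subtracting the equations (\ref{eq:uv}), we get
\[
\frac{u+v}2=X\sin\delta,\qquad
\frac{v-u}2=s\cos\varphi\cos\delta-r=b-s'\cos\varphi'\cos\delta,
\]
where $X=s\sin\varphi=s'\sin\varphi'$. At $Z$ we have $s\cos\varphi=X\cot\eta_n$ and $s'\cos\varphi'=X\cot\phi_m$. Hence $X\cos\delta=(r+b)/(\cot\eta_n+\cot\phi_m)$, and substitution gives $\min(u,v)_+=d_{m,n}$. So $Z\in W$ exactly when $d_{m,n}>0$, and $d_{m,n}$ is then the distance from $Z$ to $\partial W$.

If $z\in\Lambda_{m,n}$ is fixed by $L$, then $\Lin(z)=\Lout(z)$ by lemma \ref{lem:inv}. Thus $I_n(z)=J_m(z)$, which forces $z=Z$ and $d_{m,n}>0$.

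Conversely, let $d_{m,n}>0$, and let $D\subset W$ be the open disk of this radius about $Z$. Both reflections preserve $D$. It follows first that $D\subset W\cap I_n(W)=\Ain_n\subset\Delta$, and then that $D\subset\Delta\cap J_m(\Delta)=\Aout_m$. So $L$ acts on $D$ as the rotation $J_mI_n$ about $Z$. Theorems \ref{thm:in} and \ref{thm:out} give the period and the code. The cycle is symmetric, since $\Lin(Z)=Z$ means $F^{4(n-1)}(Z)=G(Z)$.

All iterates of $D$ are disks in $\Omega$, so the island of $Z$ contains $D$. It is no larger, because $1-u(Z)=y$ and $v(Z)=w_4$ occur in (\ref{eq:transit}) as coordinates of the cycle.
\end{proof}

The island touches a side of $W$, and hence also the images of that side under $I_n$ and $J_m$. These are the three tangencies found in \cite{LV}. They are distinct unless an axis is perpendicular to that side, which requires $\eta_n=\delta$ or $\phi_m=\delta$.

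\subsection{Disk radii}

On $[0,1]$ the function $h_m$ of (\ref{eq:A}) is unimodal, with maximum $2/(2m-1)$ at $\tau=1/(2m-1)$. It is positive only where $|\tau^{-1}-(2m-1)|<2$. So for each $\tau$ at most two of the numbers $h_m(\tau)$ are non-zero. Put $\mu=\lfloor\lambda^{-1/2}\rfloor$.

\begin{lemma}\label{lem:radius}
For $m\le\mu$ and $1\le n<N$,
\[
d_{m,n}=\frac\lambda4\bigl(h_m(\tan\eta_n)+O(\lambda)\bigr).
\]
For each $m\le\mu$, the integers $n$ with $d_{m,n}>0$ are consecutive, and there are at least $1/(8m^2\delta)-O(1)$ of them.
\end{lemma}

\begin{proof}
Multiply the numerator and denominator of (\ref{eq:d}) by $\tau=\tan\eta_n<1$. Up to factors $1+O(\lambda)$, the quantities $r$, $r+b$, $b$, $\tan\delta$ equal $\frac12$, $\frac12$, $\frac\lambda4$, $\lambda$. To the same accuracy $\cot\phi_m=\tan((2m-1)\theta)$ equals $(2m-1)\lambda/2$, since $m^2\lambda^2\le\lambda$. If $(2m-1)\tau\le4$, the numerator is therefore $\frac\lambda4(h_m(\tau)+O(\lambda))$ and the denominator is $1+O(\lambda)$. If $(2m-1)\tau>4$, both $d_{m,n}$ and $h_m(\tau)$ vanish.

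By (\ref{eq:d}), the condition $d_{m,n}>0$ says that $\cot\eta_n$ lies in an interval. Moreover, $h_m\ge1/(2m-1)>\sqrt\lambda/2$ on a subinterval of $[0,1]$ of length $1/(4m^2-1)$. This corresponds to an $\eta$-interval of length at least $1/(8m^2)$. The count follows, as the $\eta_n$ have spacing $\delta$ and come within $2\delta$ of both ends of $[0,\frac\pi4]$.
\end{proof}

In particular, the number of regular fixed points tends to infinity, even for each fixed $m$.

\subsection{Total disk area}

The islands of the points $Z(m,n)$ lie in disjoint subsets of $\Lambda$, and $t(m,n)$ is their first-return time. So all islands of the regular cycles are disjoint, and their total area is
\begin{equation}\label{eq:sum}
A^{\rm reg}(\lambda)=\sum_{m=1}^M\sum_{n=1}^{N-1}\pi\,t(m,n)\,d_{m,n}^2 .
\end{equation}

\begin{theorem}\label{thm:area}
$A^{\rm reg}(\lambda)=A+O(\lambda)$, where the constant $A$ of (\ref{eq:A}) is finite and positive.
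\end{theorem}

\begin{proof}
Put $f_m(\eta)=\frac\pi4(\frac\pi4-\eta)h_m(\tan\eta)^2$, so that $A=\sum_m\int_0^{\pi/4}f_m$. Each integral is positive. At most two of the $f_m$ are non-zero at any point, so $\sum_{m>\mu}f_m=O(\mu^{-2})=O(\lambda)$. In particular $A$ is finite.

By (\ref{eq:size}), the islands of the points $Z(m,n)$ with $m>\mu$ lie in the part of $W$ within $O(1/\mu)$ of the apex. This part has area $O(\lambda/\mu^2)$. All periods are $O(1/\lambda)$, so the terms with $m>\mu$ contribute $O(\mu^{-2})=O(\lambda)$ to (\ref{eq:sum}).

Now let $m\le\mu$ and $h=h_m(\tan\eta_n)$. We have $\delta\,t(m,n)=\pi-4\eta_n+(4m-2)\delta$ and $mh\le2$. So lemma \ref{lem:radius} gives
\[
\pi\,t(m,n)\,d_{m,n}^2=\delta\bigl(f_m(\eta_n)+O(\lambda h+\lambda^2)\bigr).
\]
Since $\sum_mh_m\le4$ and $N\delta<1$, the error terms add up to $O(\lambda+\mu\lambda^2)=O(\lambda)$. Finally, $f_m$ has maximum and total variation $O(m^{-2})$, so its Riemann sum satisfies
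\[
\sum_{n=1}^{N-1}\delta f_m(\eta_n)=\int_0^{\pi/4}f_m(\eta)\,d\eta+O(\lambda/m^2).
\]
Summing over $m\le\mu$ proves the theorem, and with it theorem B.
\end{proof}

\section{Covering}\label{sec:cover}

Only the covering statement of theorem A is left. We prove it in the stronger form given in \cite{LV}.

\begin{theorem}\label{thm:cover}
The forward orbits of the regular atoms $\Lambda_{m,n}$ fill $\Omega\setminus\E$ except for an area $O(\lambda^2)$.
\end{theorem}

\begin{proof}
Let $U=\bigcup\Lambda_{m,n}$ and $U^*=U\cap\Lin(U)$. The set $U^*$ is $\Lin$-invariant, and $|\Lambda\setminus U^*|=O(\lambda^3)$ by theorems \ref{thm:in} and \ref{thm:out}. It is the disjoint union of the sets $\Lin(U^*\cap\Lambda_{m,n})$, on which the return time to $\Lambda$ is $t(m,n)=4n+4(m-1)+3$.

We count area as in Kac's formula \cite{K}. The images of these sets before their first return are disjoint, and they avoid the invariant disk $\E$. Since $m,n=O(1/\lambda)$, their total area is
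\begin{align*}
\sum_{m,n}t(m,n)\,|U^*\cap\Lambda_{m,n}|
&=4\sum_n n\,|\Ain_n|+4\sum_m(m-1)\,|\Aout_m|+3|\Lambda|+O(\lambda^2)\\
&=4|\Sigma|+4|\Sigma'|+3|\Lambda|+O(\lambda^2).
\end{align*}
The second line uses the last sentence of theorem \ref{thm:out}, and lemma \ref{lem:kites}$(ii)$ for each circle. By (\ref{eq:sector}) and (\ref{eq:Lambda}), up to $O(\lambda^2)$ we have
\[
|\E|+4|\Sigma|=r^2\Bigl(4\tan\frac\alpha2+\delta\Bigr)=1-\frac{5\lambda}4,\qquad
4|\Sigma'|=4b^2(\tan\alpha-\alpha)=\frac\lambda2,\qquad
3|\Lambda|=\frac{3\lambda}4 .
\]
These add up to $1$, and $|\Omega|=1+O(\lambda^2)$.
\end{proof}

\section{Extension to all fixed points}\label{sec:ext}

The map $L$ may have further fixed points outside its regular atoms. They do not alter the limiting area.

\begin{corollary}
The islands of all the cycles that correspond to fixed points of $L$ cover an area $A+O(\lambda)$ of $\Omega\setminus\E$.
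\end{corollary}

\begin{proof}
The atom $\Lambda_{m,n}=\Delta\cap I_n(W)\cap J_m(\Delta)$ is defined by the inequalities
\[
x,\ \ y,\ \ x_{4n-4},\ \ w_{4m+2}+1,\ \ w_{4m+3}+\lambda\ <1,
\qquad w_4,\ \ w_{4m-2},\ \ x_{4n}-1\ >0 .
\]
On the atom, each of these affine functions is a coordinate of some iterate $F^j$, $j\in\mathbb Z$, by (\ref{eq:transit}) and the proof of lemma \ref{lem:sigma}. On an island the two-sided code is constant, and all coordinates of all iterates lie in $(0,1)$. Hence an island that meets $\Lambda_{m,n}$ is contained in it.

The cycle of an irregular fixed point of $L$ has just one point in $\Lambda$, and that point is in no regular atom. So its islands avoid the regular atoms, and therefore also their orbits. By theorem \ref{thm:cover}, all such islands together cover an area $O(\lambda^2)$ of $\Omega\setminus\E$. The result now follows from theorem \ref{thm:area}.
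\end{proof}

\end{document}
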